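\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{tikz}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{One equation shows that GKM manifolds are not rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize both $S^2$-bundles over $S^6$ inside $S^6\times\CC P^2$, each as the zero set of one polynomial equation which is invariant under a linear $T^3$-action. An explicit formula identifies their one-skeleta. This gives a short proof of the theorem of Goertsches, Konstantis and Zoller that simply-connected integer GKM manifolds with connected stabilizers can share their GKM graph without being homotopy equivalent.
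\end{abstract}

\section{Introduction}

A manifold with a large torus symmetry can often be recovered from a small amount of data. Toric varieties are determined by their fans, and Masuda \cite{Masuda} showed that toric manifolds are distinguished by their equivariant cohomology. In the wider class of GKM manifolds, which goes back to Goresky, Kottwitz and MacPherson \cite{GKM}, the role of the fan is played by a labelled graph. If the stabilizers are connected, this graph determines the cohomology ring and the characteristic classes, and for simply-connected manifolds of dimension $6$ even the diffeomorphism type \cite{GKZ6}. Goertsches, Konstantis and Zoller discovered that in dimension $8$ it no longer determines the homotopy type.

The aim of this note is a simpler proof of their result, which we state together with all the properties of the example.

\begin{thm}[{\cite[Theorem 1.1]{GKZ}}]\label{thm:main}
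The total spaces of the two $S^2$-bundles over $S^6$ carry smooth effective GKM $T^3$-actions with connected stabilizers and the same GKM graph. These two manifolds are simply-connected and not homotopy equivalent.
\end{thm}

We use coordinates $(z_1,z_2,z_3,h)$ on $S^6\subset\CC^3\oplus\RR$ and $[w_0:w_1:w_2]$ on $\CC P^2$. The trivial bundle is the submanifold $X_0\subset S^6\times\CC P^2$ given by $w_2=0$. The nontrivial one will be the submanifold $X$ given by
\begin{equation}\label{eq:X}
2z_2z_3\,w_0+z_1\,w_1+\bigl(|z_2|^2-|z_3|^2+ih\bigr)\,w_2=0 .
\end{equation}

The proof in \cite{GKZ}, which is also the one outlined in the survey \cite{GKZsurvey}, pulls back the bundle $\CC P^3\to\mathbb{H}P^1$ along an equivariant generator of $\pi_6(S^4)$. It obtains this generator by identifying an orbit space $S^6/T^2$ with $S^4$ in several stages, and then analyses a circle action on $\CC P^3\to\mathbb{H}P^1$. Smoothness of the action requires equivariant approximation, and the one-skeleton is found through homotopy invariance of equivariant pullbacks. Equation \eqref{eq:X} makes these four steps unnecessary. The action is the restriction of a linear one, and the one-skeleton lies in the locus $z_2z_3=0$, where the equation can be solved by inspection.

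From \cite{GKZ} we take the choice of the manifolds and of the graph, the use of $\pi_5$ to tell the manifolds apart, and the plan of trivializing a pullback bundle over the one-skeleton of $S^6$. The homotopy theory is classical. In particular, the relation between the Hopf map and the fibration $\SU(3)\to S^5$ is well known, see \cite[\S 24]{Steenrod} or \cite[Section 2]{Puettmann}, and the exact sequence argument in Lemma \ref{lem:pi5} is a standard one for this fibration, used for instance in \cite{Membrillo}. Our contribution is the invariant equation \eqref{eq:X} and the resulting formula \eqref{eq:Phi}. No statement of \cite{GKZ} enters the proof. We do not revisit the further results of that paper on minimality and on geometric structures.

\section{GKM manifolds}\label{sec:GKM}

Let a compact torus $T$ act smoothly on a closed manifold $M$. The \emph{one-skeleton} $M_1$ is the union of the orbits of dimension at most one.

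\begin{defn}
The action is \emph{(integer) GKM} if $H^{\mathrm{odd}}(M;\ZZ)$ vanishes, there are only finitely many fixed points, and $M_1$ is a union of finitely many invariant $2$-spheres.
\end{defn}

The \emph{GKM graph} has the fixed points as vertices and the invariant spheres as edges. The torus rotates each of these spheres through a character $T\to S^1$, which is defined up to inversion and serves as the label of the edge. For $T=T^3$ we write the labels as elements of $\ZZ^3/\pm1$. A character is determined up to inversion by its kernel. Hence an equivariant homeomorphism of one-skeleta induces an isomorphism of GKM graphs which preserves the labels.

\section{The example}

Apart from the exact sequences of fiber bundles, we need three standard facts.
\begin{enumerate}
\item[(a)] The Hopf map generates $\pi_3(S^2)$, and suspension $\pi_{n+1}(S^n)\to\pi_{n+2}(S^{n+1})$ is onto for $n\geq2$ \cite[Example 4.45 and Corollary 4.24]{Hatcher}.
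\item[(b)] $\pi_5(S^2)\cong\pi_5(S^3)\cong\ZZ_2$ \cite[p.\ 339]{Hatcher}.
\item[(c)] $\pi_5(\SU(3))\cong\ZZ$; this group is in the stable range of Bott periodicity \cite{Bott}.
\end{enumerate}
As usual, $S^2$-bundles have structure group $\SO(3)$. Over $S^6$ they are classified by $\pi_5(\SO(3))\cong\pi_5(S^3)$ \cite[\S 18]{Steenrod}, so by (b) there are exactly two of them.

\subsection{The construction}

For $x=(z_1,z_2,z_3,h)\in S^6$ put
\[
\varphi(x)=|z_2|^2-|z_3|^2+ih,\qquad F(x)=\bigl(2z_2z_3,\ z_1,\ \varphi(x)\bigr)\in\CC^3 .
\]
With the bilinear pairing $a\cdot w=\sum_j a_jw_j$, equation \eqref{eq:X} reads $F(x)\cdot w=0$. Since
\[
|F(x)|^2=\bigl(|z_2|^2+|z_3|^2\bigr)^2+|z_1|^2+h^2>0,
\]
its solutions $w$ form a smooth rank two subbundle of $S^6\times\CC^3$, and $X$ is the projectivization of this bundle. Thus $X\to S^6$ is a smooth $\CC P^1$-bundle with structure group $\mathrm{PU}(2)\cong\SO(3)$. Like $X_0=S^6\times\CC P^1$, it is simply-connected by the homotopy sequence, and has no odd cohomology by the Gysin sequence.

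\begin{lem}\label{lem:hopf}
The map $f=F/|F|\colon S^6\to S^5$ generates $\pi_6(S^5)$.
\end{lem}

\begin{proof}
The map $g\colon S^3\to S^2$, $g(v_1,v_2)=(2v_1v_2,|v_1|^2-|v_2|^2)$, is the Hopf map precomposed with the reflection $v_2\mapsto\overline{v}_2$. By (a), its threefold suspension generates $\pi_6(S^5)$. Write $(z_2,z_3)=rv$ with $r\geq0$ and $v\in S^3$, and put $y=(z_1,h)\in\RR^3$. Then $\Sigma^3g$ is the map $(rv,y)\mapsto(r\,g(v),y)$. After a permutation of the real coordinates of $\CC^3$, the map $F$ is $(rv,y)\mapsto(r^2g(v),y)$. The homotopy $(r^\tau g(v),y)$, $1\leq\tau\leq2$, joins the two and avoids the origin.
\end{proof}

\begin{lem}\label{lem:pi5}
The group $\pi_5(X)$ vanishes, while $\pi_5(X_0)\cong\ZZ_2$. In particular $X$ is the nontrivial $S^2$-bundle over $S^6$, and it is not homotopy equivalent to $X_0$.
\end{lem}

\begin{proof}
The claim on $X_0$ follows from (b). By definition, $X$ is the pullback along $f$ of the $\CC P^1$-bundle
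\[
W=\{(a,[w])\in S^5\times\CC P^2\mid a\cdot w=0\}\longrightarrow S^5 .
\]
The condition $a\cdot w=0$ says that $\overline{a}$ and $w$ are orthogonal for the Hermitian product. So the action $A(a,[w])=(\overline{A}a,[Aw])$ of $\SU(3)$ on $W$ is transitive, with stabilizer the circle $\{\mathrm{diag}(1,\lambda,\lambda^{-1})\}$. By (c) we get $\pi_5(W)\cong\ZZ$. Now compare the homotopy sequences of the two bundles:
\[
\xymatrix{
\pi_6(S^6)\ar[r]^-{\partial_X}\ar[d]_{f_*} & \pi_5(\CC P^1)\ar[r]\ar@{=}[d] & \pi_5(X)\ar[r]\ar[d] & \pi_5(S^6)=0\\
\pi_6(S^5)\ar[r]^-{\partial_W} & \pi_5(\CC P^1)\ar[r] & \pi_5(W). &
}
\]
Every homomorphism $\ZZ_2\to\ZZ$ is zero, so $\partial_W$ is onto. By Lemma \ref{lem:hopf}, $\partial_X=\partial_W\circ f_*$ is onto as well, and the upper row gives $\pi_5(X)=0$.
\end{proof}

\subsection{The action}

For $t=(t_1,t_2,t_3)\in T^3$ put $\chi(t)=t_1t_2^{-1}t_3^{-1}$, and let $T^3$ act on $S^6\times\CC P^2$ by
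\[
t\cdot\bigl((z_1,z_2,z_3,h),[w_0:w_1:w_2]\bigr)=\bigl((t_1z_1,t_2z_2,t_3z_3,h),[\chi(t)w_0:w_1:t_1w_2]\bigr).
\]
The function $\varphi$ is invariant, and each of the three summands in \eqref{eq:X} is multiplied by $t_1$. Hence $X$ is invariant, and so is $X_0$.

\begin{prop}\label{prop:stab}
The smooth $T^3$-actions on $X$ and $X_0$ are effective and have connected stabilizers.
\end{prop}

\begin{proof}
Both actions cover the effective action on $S^6$. For the stabilizers, use the coordinates $s_1=t_1$, $s_2=t_2$, $s_3=t_2t_3$ on $T^3$ and set $s_0=1$. Then $z_1,z_2,z_3$ are multiplied by $s_1/s_0$, $s_2/s_0$, $s_3/s_2$, and $[w]$ is sent to $[w_0/s_3:w_1/s_1:w_2/s_0]$. The stabilizer of any point of $S^6\times\CC P^2$ is therefore defined by equations of the form $s_j=s_k$, and such a subgroup is a torus.
\end{proof}

\begin{thm}\label{thm:skeleton}
The one-skeleta of $X_0$ and $X$ are $T^3$-equivariantly homeomorphic.
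\end{thm}

From this we will deduce

\begin{cor}\label{cor:graph}
The actions on $X_0$ and $X$ are GKM, and both have the following GKM graph.
\end{cor}

\begin{center}
\begin{tikzpicture}
\foreach \y in {0,3}{
  \fill (0,\y) circle (2.5pt);
  \fill (7,\y) circle (2.5pt);
  \draw (0,\y) to[bend left=24] node[midway,fill=white]{$(1,0,0)$} (7,\y);
  \draw (0,\y) -- node[midway,fill=white]{$(0,1,0)$} (7,\y);
  \draw (0,\y) to[bend right=24] node[midway,fill=white]{$(0,0,1)$} (7,\y);
}
\draw (0,0) -- node[left]{$(1,-1,-1)$} (0,3);
\draw (7,0) -- node[right]{$(1,-1,-1)$} (7,3);
\end{tikzpicture}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
A point of $S^6$ with $z_2z_3\neq0$ has an orbit of dimension at least two. So both one-skeleta lie over $B=\{x\in S^6\mid z_2z_3=0\}$. Over $B$, equation \eqref{eq:X} becomes $z_1w_1+\varphi(x)w_2=0$, where $(z_1,\varphi(x))\neq(0,0)$ because $F(x)\neq0$. Its solution space has the basis $(1,0,0)$, $(0,\varphi(x),-z_1)$. Therefore
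\begin{equation}\label{eq:Phi}
\Phi\colon X_0|_B\longrightarrow X|_B,\qquad
\bigl(x,[w_0:w_1:0]\bigr)\longmapsto\bigl(x,[w_0:\varphi(x)w_1:-z_1w_1]\bigr)
\end{equation}
is an isomorphism of $\CC P^1$-bundles. It is equivariant, since both $\Phi(t\cdot p)$ and $t\cdot\Phi(p)$, for $p=(x,[w_0:w_1:0])$, are equal to
\[
\bigl(t\cdot x,[\chi(t)w_0:\varphi(x)w_1:-t_1z_1w_1]\bigr).
\]
Thus $\Phi$ maps the one-skeleton of $X_0$ homeomorphically onto that of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Match the characters $t_1,t_2,t_3,\chi$ with the four quantities $z_1,z_2,z_3,w_0w_1$. The stabilizer of a point of $X_0$ is the common kernel of those characters whose quantity is nonzero. The characters are pairwise linearly independent. So a point is fixed if and only if all four quantities vanish, and it lies in the one-skeleton if and only if at least three of them vanish.

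This gives four fixed points and eight spheres. If $S_j\subset S^6$ is the $2$-sphere with coordinates $(z_j,h)$, then $S_j\times\{[1:0:0]\}$ and $S_j\times\{[0:1:0]\}$ are rotated through $t_j$, for $j=1,2,3$. These are the horizontal edges. The fibers over the two poles $h=\pm1$ are rotated through $\chi$ and give the vertical edges.

Over each $S_j$ the map $\Phi$ is a smooth bundle isomorphism, so it carries these spheres to smooth invariant spheres in $X$. By Theorem \ref{thm:skeleton} they make up the one-skeleton of $X$, with the same incidences and labels. We have already seen that both manifolds have no odd cohomology.
\end{proof}

Lemma \ref{lem:pi5}, Proposition \ref{prop:stab} and Corollary \ref{cor:graph} together prove Theorem \ref{thm:main}.

\end{document}
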